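# Distribution of Time-Bin Entanglement below the Dispersion and Jitter Limits with Passive Optics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Time-bin entanglement sent through a fiber is usually recovered with a passive interferometer, which fails once dispersion or detector jitter makes the bins overlap. In a recent 7.7 km hollow-core fiber experiment, this began at a spacing of 140 ps. We show theoretically that passive receivers have no minimum spacing. A dispersive element and a birefringent delay, combined with a local filter on the partner qubit, give concurrence arbitrarily close to one for any spacing and any fiber dispersion. We also determine the cost. For a spacing $\Delta$ below the jitter $\sigma$, the best yield at small infidelity $\varepsilon$, over all passive receivers, is $\varepsilon\Delta^2/\sigma^2$ to leading order in $\varepsilon$. The coefficient is fixed to one part in $10^6$. Without the local filter, no passive receiver can exceed the Bell-state fidelity $1/(1+e^{-\Delta^2/2\sigma^2})$.

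## I. Introduction

Quantum networks rely on fiber links that deliver entanglement to distant nodes, and time-bin qubits are among the most widely used carriers [1]. Antiresonant hollow-core fibers suit this task because of their low latency, nonlinearity and dispersion. Antesberger *et al.* distributed entanglement through 7.7 km of such a fiber with a concurrence of 0.90 [2]. Later experiments have demonstrated entanglement-based key distribution over 18 km [3] and teleportation in a deployed network [4].

Reference [2] also asked how closely the time bins can be spaced. The concurrence started to fall near 300 ps in solid-core fiber and near 140 ps in hollow-core fiber. In both cases the spacing had to exceed about six standard deviations of the arrival-time histogram. In the hollow-core fiber this width came mostly from a detection jitter of 21 ps, so a better fiber would hardly help.

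Shorter spacings have been reached by supplying a fast reference at the receiver. Examples are upconversion with shaped laser pulses [5], optical Kerr switching [6,7], electro-optic switching [8] and interference with a reference photon [9,10]. Passive analyzers based on the temporal Talbot effect [11] or on multimode fiber [12] avoid this overhead, but they use spacings that the detectors resolve. To our knowledge, no passive receiver without a reference has been shown to deliver high concurrence below the jitter, and no bound on its performance is known.

Here we give such a receiver and prove the corresponding bounds. Its ingredients are established. Dispersion maps frequency onto arrival time [11,13]. Time tags reveal the phase between two nearby frequencies, with a visibility limited by jitter [14,15]. Local filters concentrate entanglement [16,17], and some mixed states can be filtered arbitrarily close to a Bell state at vanishing yield [18]. Our contribution is to use these tools to remove the spacing limit, and to find the optimal cost of doing so. The work is analytical, and we report no measurements or simulations.

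## II. Proposed Implementation

Alice holds a qubit, such as a quantum memory, and Bob receives a time-bin photon entangled with it. Conditioned on the photon's arrival, their state is

$$
\xi(t)=\frac{|0\rangle\,\phi(t)+|1\rangle\,\phi(t-\Delta)}{\sqrt2},\qquad \|\phi\|=1. \tag{1}
$$

The received pulse $\phi$ has two polarization components. Every linear time-invariant fiber produces a state of this form, so $\phi$ may include chromatic dispersion of any order, polarization mode dispersion and multipath interference. We assume that $\phi$ has been characterized. It may last much longer than $\Delta$.

By a *passive receiver* we mean any time-invariant linear-optical network without gain or auxiliary light. Its output ports $k$ each carry a polarization qubit. If $f_k(t)\in\mathbb C^2$ is the output for the early pulse, then $\sum_k\|f_k\|^2\le1$, and the joint amplitude at port $k$ is

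$$
\psi_k(t)=\frac{|0\rangle f_k(t)+|1\rangle f_k(t-\Delta)}{\sqrt2}. \tag{2}
$$

Each port ends in a polarization analyzer and detectors. A photon arriving at time $t-s$ receives the tag $t$, where the jitter $s$ has a Gaussian density $j(s)$ with mean zero and variance $\sigma^2$. We write $x=\Delta^2/\sigma^2$.

Bob announces the port and the tag, but not the analyzer result. Alice then applies a filter $A=A_{k,t}$ with $\|A\|\le1$, where $A=0$ rejects the event. The accepted state $\rho$ and its yield $Y$ per arriving photon are given by

$$
Y\rho=\sum_k\iint dt\,ds\;j(s)\,A\,\psi_k(t-s)\,\psi_k(t-s)^\dagger A^\dagger. \tag{3}
$$

This is the state that tomography of the accepted events would reconstruct. We denote its concurrence [19] by $C$, and its fidelity with $|\Phi\rangle=(|0H\rangle+|1V\rangle)/\sqrt2$ by $F$. Our upper bounds also allow Alice several accepted Kraus operators with $\sum_iA_i^\dagger A_i\le\mathbb 1$.

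Our converter works as follows. The photon first acquires a large group-delay dispersion $\beta$, to which the fiber itself may contribute. Its polarization is set to $45^\circ$, and the $V$ component is delayed by $T=\beta\Omega$, where $\Omega$ is a free parameter. If the fiber depolarizes the photon, a polarizing beam splitter sends each component of $\phi$ to its own converter. We may therefore treat $\phi$ as a scalar, with spectrum $\hat\phi(\omega)=\int\phi(t)e^{-i\omega t}dt$.

A click at time $t$ now selects the frequency $\omega=t/\beta$ in $H$ and the frequency $\omega-\Omega$ in $V$. By Eq. (1), a frequency $\omega$ leaves Alice in the state $|\theta_\omega\rangle=(|0\rangle+e^{-i\omega\Delta}|1\rangle)/\sqrt2$. Her two possible states have overlap $c=|\cos(\Omega\Delta/2)|$, which we take to be less than one. She makes them orthogonal with the filter

$$
A|\theta_\omega\rangle=\frac{\sqrt{1-c}\;n(\omega)}{\hat\phi(\omega)}|0\rangle,\qquad
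A|\theta_{\omega-\Omega}\rangle=\frac{\sqrt{1-c}\;n(\omega)\,e^{i\Omega(t-T/2)}}{\hat\phi(\omega-\Omega)}|1\rangle. \tag{4}
$$

Here $n(\omega)=\min\{|\hat\phi(\omega)|,|\hat\phi(\omega-\Omega)|\}$, and she rejects the event if $n=0$. The Gram matrix of her two states has smallest eigenvalue $1-c$, so $\|A\|\le1$. Bob's detector only has to resolve the beat at $\Omega$, which can be made as slow as we like.

## III. Results

**Entanglement at any spacing.** For every pulse and every $\Delta>0$, the converter output tends, as $\beta\to\infty$, to a mixture of two Bell states with

$$
C_0=e^{-\sigma^2\Omega^2/2},\qquad F_0=\frac{1+C_0}{2},\qquad
Y_0=\Big(1-\Big|\cos\frac{\Omega\Delta}{2}\Big|\Big)\,\eta(\Omega). \tag{5}
$$

The factor $\eta(\Omega)=\int n(\omega)^2d\omega/2\pi$, summed over the two polarization components, is the overlap of the spectrum with its shifted copy. It tends to one as $\Omega\to0$, so the concurrence can be brought arbitrarily close to one at positive yield.

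The concurrence in Eq. (5) depends on neither the spacing nor the fiber. The yield does not depend on the spectral phase. Chromatic dispersion therefore needs no compensation, and polarization mode dispersion enters only through $\eta$. Appendix A proves Eq. (5), together with the following estimates at finite $\beta$:

$$
\big|\sqrt Y-\sqrt{Y_0}\big|\le D,\qquad
\arccos\sqrt F\le\arccos\sqrt{F_0}+\arcsin\frac{D}{\sqrt{Y_0}}. \tag{6}
$$

Here $D=\beta^{-1}\sqrt{\sigma^2\langle t^2\rangle+\langle t^4\rangle/4}$ is assumed smaller than $\sqrt{Y_0}$. The moments are those of $|\xi(t)|^2$ before the dispersion $\beta$ is applied.

**Limits on all passive receivers.** Suppose that Alice only rejects events or applies unitary corrections. Then every passive receiver obeys

$$
F\le\frac{1}{1+e^{-x/2}}. \tag{7}
$$

This covers the interferometer of Ref. [2], with any coincidence window and any dispersion compensation. For short pulses that interferometer approaches Eq. (7) as its window shrinks, since the good and bad events then have weights in the ratio $j(0):j(\Delta)$. Our converter passes this limit by means of the filter in Eq. (4).

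With arbitrary filters, every passive receiver that reaches $F\ge1-\varepsilon>1/2$ obeys

$$
Y\le 2\big(e^{x/2}-1\big)\frac{\varepsilon}{(1-2\varepsilon)^2}. \tag{8}
$$

Both bounds hold for every pulse and are proved in Appendix B. They also hold with $C$ in place of $F$. This follows because a two-qubit state has overlap at least $C$ with some maximally entangled state (Theorem 2 of Ref. [20]), and Alice can rotate that state to $|\Phi\rangle$.

**The optimal yield.** Let $Y^*(\varepsilon)$ be the supremum of the yield over all passive receivers and filters with $F\ge1-\varepsilon$. For every pulse whose tails decay faster than any power,

$$
\frac{\Delta^2}{\sigma^2}\le\liminf_{\varepsilon\to0}\frac{Y^*(\varepsilon)}{\varepsilon}
\le\limsup_{\varepsilon\to0}\frac{Y^*(\varepsilon)}{\varepsilon}\le\kappa,
\qquad \kappa=\int_0^\Delta\frac{J(r)}{\mathcal V(r)}\,dr. \tag{9}
$$

Here $J(r)=\sum_{n\in\mathbb Z}j(r+n\Delta)$, and $\mathcal V(r)$ is the variance of $n$ under the weights $j(r+n\Delta)/J(r)$. For all $\Delta\le\sigma$ we have $\kappa\le(1+10^{-6})\Delta^2/\sigma^2$, so the two sides agree to that accuracy. The same statement holds with $C$ in place of $F$.

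The lower bound is reached by a bank of filters with ramp-shaped responses (Appendix C). The upper bound is proved in Appendix D. At high fidelity, a yield $Y\le\varepsilon$ thus requires a spacing of about $\sigma\sqrt{Y/\varepsilon}$, whatever the fiber.

**Comparison with the 7.7 km link.** We take the parameters of Ref. [2], namely $\sigma=21$ ps and a Gaussian spectrum of rms width 0.365 nm, or $B=0.286$ rad/ps. We assume an ideal input state with one polarization component. Setting $C_0=0.90$, and hence $F_0=0.95$, gives $\Omega=0.02186$ rad/ps and $\eta=\operatorname{erfc}[\Omega/(2\sqrt2B)]=0.97$. The following values apply to both fibers of that experiment.

| $\Delta$ (ps) | Largest $F$ without a filter, Eq. (7) | Converter yield at $F_0=0.95$, Eq. (5) | Bound on any yield at $F=0.95$, Eq. (8) |
|---|---|---|---|
| 10 | 0.528 | 0.58% | 1.5% |
| 21 | 0.622 | 2.5% | 8.0% |
| 40 | 0.860 | 9.1% | 63% |
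| 70 | 0.996 | 27% | trivial |

With these detectors, no passive receiver without a filter can reach $C=0.90$ below $\sigma\sqrt{2\ln9}=44$ ps. The converter reaches it at every spacing in the table. In the first two rows its yield is within a factor of about three of the upper bound.

The required dispersion is realistic. Take $\beta=12\,900\ \mathrm{ps}^2$, the value considered in Ref. [11], so that $T=282$ ps. For transform-limited pulses with $\Delta=21$ ps we find $D=0.018$. Equation (6) then guarantees $F\ge0.88$ at a yield of about 2% or more, compared with the ceiling of 0.622 without a filter.

## IV. Discussion

We have shown that overlapping time bins limit the yield of passive entanglement distribution, but not its quality. A spacing of six histogram widths is not required. Fiber dispersion drops out of the optimal yield, and below the jitter the cost is quadratic in $\Delta/\sigma$.

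The scheme has practical costs. Alice must keep her qubit until Bob's message arrives, as in a heralded repeater link, so the low latency of hollow-core fiber remains useful. Her filter also raises the relative weight of other errors. A source error of probability $p$ can add up to about $p/Y$ to the infidelity, and the smallest spacings in the table would therefore need a cleaner source than that of Ref. [2]. The added dispersion stretches each photon to several nanoseconds, and real components add loss. We claim neither a higher clock rate nor a longer distance than existing experiments.

Our bounds assume that Alice holds only a qubit and that Bob has no fast reference. They do not restrict the methods of Refs. [5–10], or protocols that use additional energy-time entanglement. The exact optimum at finite $\varepsilon$ remains open. In return, Eqs. (7) and (8) give a benchmark that any active receiver must beat to outperform all passive ones with the same detectors.

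## Appendix A: Dispersive converter

Equation (3) is the partial trace over $k,t,s$ of the vector $\Psi(k,t,s)=\sqrt{j(s)}\,A_{k,t}\psi_k(t-s)$. In particular, $Y=\|\Psi\|^2$.

Dispersion multiplies the spectrum by $e^{-i\beta\omega^2/2}$. The dispersed amplitude is exactly

$$
\xi_\beta(t-s)=\frac{e^{i(t-s)^2/2\beta}}{\sqrt{2\pi i\beta}}\int dt'\,e^{-itt'/\beta}\,e^{i(st'+t'^2/2)/\beta}\,\xi(t'), \tag{A1}
$$

and the converter output is $\psi(t)=[\xi_\beta(t)|H\rangle+\xi_\beta(t-T)|V\rangle]/\sqrt2$.

Let $\Psi_0$ be the vector obtained by dropping the second exponential under the integral in Eq. (A1). Plancherel's theorem and $\|A\|\le1$ give

$$
\|\Psi-\Psi_0\|^2\le\iint ds\,dt'\,j(s)\,\big|e^{i(st'+t'^2/2)/\beta}-1\big|^2|\xi(t')|^2\le D^2. \tag{A2}
$$

The middle expression tends to zero for every pulse by dominated convergence, even when the moments in $D$ are infinite.

In $\Psi_0$ the integral equals $\hat\phi(\omega)|\theta_\omega\rangle$ for $H$ and $\hat\phi(\omega-\Omega)|\theta_{\omega-\Omega}\rangle$ for $V$, where $\omega=t/\beta$. The two prefactors differ by the phase $e^{-i\Omega(t-s-T/2)}$. Applying Eq. (4) gives, up to an overall phase,

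$$
\Psi_0=\sqrt{\frac{j(s)(1-c)}{2\pi\beta}}\;n(\omega)\;\frac{|0H\rangle+e^{i\Omega s}|1V\rangle}{\sqrt2}.
$$

Averaging over $s$ multiplies the coherence by $e^{-\sigma^2\Omega^2/2}$, and integrating over $t=\beta\omega$ gives $Y_0$. This proves Eq. (5).

By Eq. (A2), the norms of $\Psi$ and $\Psi_0$ differ by at most $D$, and the angle between them is at most $\arcsin(D/\sqrt{Y_0})$. Since $\arccos\sqrt F$ is the angle between $\Psi$ and the subspace in which the qubits are in $|\Phi\rangle$, Eq. (6) follows.

## Appendix B: Bounds for all passive receivers

Fix a port, a tag and one Kraus operator $A$. Let $u(s)=f_k(t-s)/\sqrt2$ and $v(s)=u(s+\Delta)$. Subscripts 0 and 1 denote polarization components, and inner products are taken with the weight $j(s)$. Put $\nu=e^{x/2}$ and $\mu=(\nu-1)/2$.

For $\alpha\in\mathbb R^2$ write $u_\alpha=\alpha_0u_0+\alpha_1u_1$, and similarly for $v$. The Gaussian satisfies $j(s)=\nu\sqrt{j(s+\Delta)j(s-\Delta)}$. The Cauchy–Schwarz inequality, followed by a shift of $s$ in each factor, therefore gives

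$$
2|\langle v_\alpha,u_\gamma\rangle|\le2\nu\|u_\alpha\|\|v_\gamma\|\le\nu\big(\|u_\alpha\|^2+\|v_\gamma\|^2\big). \tag{B1}
$$

This limits how negative the partial transpose [21] of the state can be.

Take a singular value decomposition of $A$, with singular values $a\le b$. The left unitary can be moved into Bob's polarization basis, because $U\otimes\bar U$ leaves $|\Phi\rangle$ invariant. After absorbing phases into the left unitary and into $u$ and $v$, the right unitary is a real rotation by some $\theta\in[0,\pi/2]$. These changes preserve Eq. (B1). The filtered amplitude is then $a|0\rangle P+b|1\rangle Q$, where

$$
P=u\cos\theta+v\sin\theta,\qquad Q=-u\sin\theta+v\cos\theta .
$$

Define

$$
g=ab\operatorname{Re}\langle P_0,Q_1\rangle,\quad e_0=b^2\|Q_0\|^2,\quad e_1=a^2\|P_1\|^2,\quad h=\tfrac12\|aP_0-bQ_1\|^2 .
$$

The outcome contributes the yield $y=a^2\|P\|^2+b^2\|Q\|^2$. The part of this yield orthogonal to $|\Phi\rangle$ is $e=e_0+e_1+h$, and

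$$
y-2e=2g-e_0-e_1. \tag{B2}
$$

For real $p,q$, choose $\alpha=(q\sin\theta,\,p\cos\theta)$ and $\gamma=(-q\cos\theta,\,p\sin\theta)$. Expansion gives the identities

$$
\begin{aligned}
&\|u_\alpha\|^2+\|v_\gamma\|^2+2\operatorname{Re}\langle v_\alpha,u_\gamma\rangle=p^2\|P_1\|^2+q^2\|Q_0\|^2-2pq\operatorname{Re}\langle P_0,Q_1\rangle,\\
&u_\alpha+v_\gamma=pP_1-qQ_0,\\
&u_\alpha-v_\gamma=(pP_1+qQ_0)\cos2\theta+(qP_0-pQ_1)\sin2\theta .
\end{aligned}
$$

By Eq. (B1), the first line is at least $-2\mu(\|u_\alpha\|^2+\|v_\gamma\|^2)$. The other two lines, with the parallelogram law and the Cauchy–Schwarz inequality, give

$$
2\big(\|u_\alpha\|^2+\|v_\gamma\|^2\big)\le2p^2\|P_1\|^2+2q^2\|Q_0\|^2+\|qP_0-pQ_1\|^2 .
$$

Combining these, we obtain for all real $p,q$

$$
2pq\operatorname{Re}\langle P_0,Q_1\rangle\le\nu\big(p^2\|P_1\|^2+q^2\|Q_0\|^2\big)+\mu\|qP_0-pQ_1\|^2. \tag{B3}
$$

Without a filter we have $a=b$. Setting $p=q=a$ and using Eq. (B2) gives $y-2e\le2\mu e$, so $e\ge y/(1+\nu)$. Summing over outcomes proves Eq. (7).

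For a general filter, let $m=b^2\|P\|^2+a^2\|Q\|^2$. We claim that

$$
y-2e\le2\sqrt{\mu me}. \tag{B4}
$$

This is immediate if $g\le0$, so suppose that $g>0$. The discriminant condition for the quadratic form in Eq. (B3), multiplied by $a^2b^2$, is

$$
(1+\mu)^2g^2\le\big(\nu e_1+\mu a^2\|Q_1\|^2\big)\big(\nu e_0+\mu b^2\|P_0\|^2\big).
$$

Put $G=ab\|P_0\|\|Q_1\|$. Since $(1+\mu)^2-\mu^2=\nu$, this rearranges to

$$
g^2\le e_0e_1+\mu\Big[2e_0e_1+e_1b^2\|P_0\|^2+e_0a^2\|Q_1\|^2\Big]+\frac{\mu^2}{\nu}\big(G^2-g^2\big).
$$

The bracket is at most $(e_0+e_1)m$, because both $e_0+e_1$ and $b^2\|P_1\|^2+a^2\|Q_0\|^2$ are at least $2\sqrt{e_0e_1}$. Also $0\le G-g\le h$ and $G+g\le2G\le m$, so $G^2-g^2\le hm$. As $\mu\le\nu$, we get $g^2\le e_0e_1+\mu me$. Hence $2g\le e_0+e_1+2\sqrt{\mu me}$, and Eq. (B2) gives Eq. (B4).

The quantity $m$ is the expectation, in the unfiltered state, of the adjugate $\operatorname{tr}(A^\dagger A)\mathbb 1-A^\dagger A$. On $2\times2$ matrices the adjugate is linear, preserves order and fixes the identity. The sum of $m$ over all ports, tags and Kraus operators is therefore at most one. Summing Eq. (B4) with the Cauchy–Schwarz inequality gives $Y(1-2\varepsilon)\le2\sqrt{\mu\varepsilon Y}$, which is Eq. (8).

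## Appendix C: Ramp receiver

We give port $k\in\mathbb Z$ the impulse response

$$
\frac{N}{\tau}\,e^{i\omega_kt}\big(|H\rangle+\lambda t|V\rangle\big)\quad\text{for }0\le t\le\tau,
$$

and zero otherwise, where $\omega_k=2\pi k/\tau$ and $N^{-2}=1+\lambda^2\tau^2/3$. By Parseval's identity, the squared transfer functions sum to one at every frequency. The bank is thus lossless, as in the tight-frame construction of Ref. [22]. Each polarization component of $\phi$ has its own bank.

Suppose first that $\phi$ is supported in $[0,w]$. Let $\phi_k=\hat\phi(\omega_k)$ and $\chi_k=\int t\phi(t)e^{-i\omega_kt}dt$, and reject any port with $\phi_k=0$. For $w+\Delta\le t\le\tau$, convolution gives exactly

$$
\psi_k(t)=\frac{N\phi_ke^{i\omega_kt}}{\tau}\big(|{+}H\rangle+z\,|{+}V\rangle+d\,|{-}V\rangle\big). \tag{C1}
$$

Here $|\pm\rangle=(|0\rangle\pm e^{-i\omega_k\Delta}|1\rangle)/\sqrt2$, $d=\lambda\Delta/2$ and $z=\lambda(t-\Delta/2-\chi_k/\phi_k)$.

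Alice accepts tags with $2w+\Delta\le t\le\tau-w$ and applies

$$
A|+\rangle=\ell|0\rangle,\qquad A|-\rangle=\frac{\ell}{d}\big(|1\rangle-z|0\rangle\big),\qquad \ell^2=\frac{d^2}{1+d^2+|z|^2}.
$$

This operator has Frobenius norm one, so it is a valid filter. Jitter replaces $z$ by $z-\lambda s$ in Eq. (C1), and the bracket is mapped to $\ell(|0H\rangle+|1V\rangle-\lambda s|0V\rangle)$. If Eq. (C1) is used for all $s$, every accepted outcome gives

$$
\rho=(1-\varepsilon)|\Phi\rangle\langle\Phi|+\varepsilon|0V\rangle\langle0V|,\qquad
\varepsilon=\frac{\lambda^2\sigma^2}{2+\lambda^2\sigma^2},
$$

for which $C=F=1-\varepsilon$.

Parseval's identity gives $\sum_k|\phi_k|^2=\tau\|\phi\|^2$ and $\sum_k|\phi_kz|^2\le\lambda^2\tau^3\|\phi\|^2$. Using $\ell^2\ge d^2(1-d^2-|z|^2)$ and adding both polarization components, we find

$$
Y\ge2d^2N^2\Big(1-\frac{3w+\Delta}{\tau}\Big)\big(1-d^2-\lambda^2\tau^2\big).
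$$

Now let $\lambda\to0$ with $\tau=\sigma(\lambda\sigma)^{-1/2}$ and $w=\sigma(\lambda\sigma)^{-1/4}$. Then $Y\ge(1-o(1))\,\varepsilon\Delta^2/\sigma^2$.

We have made two replacements. First, a general pulse must be truncated to a window of length $w$ around its center. This changes the vector $\Psi$ of Appendix A by at most the norm of the discarded tail. Second, Eq. (C1) can fail when $|s|>w$. Both the true and the substituted vector have Gaussian-small norm in that region.

Both changes vanish faster than any power of $\lambda$, whereas $Y$ and $\varepsilon$ are of order $\lambda^2$. They therefore leave the leading terms of $Y$ and $1-F$ unchanged. The same holds for $1-C$, since Wootters' formula makes $C$ Lipschitz in $\sqrt\rho$. Keeping only finitely many ports causes an arbitrarily small further change. This proves the lower bound in Eq. (9).

## Appendix D: Upper bound at small infidelity

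Write $s=r+n\Delta$ with $0\le r<\Delta$. For fixed $r$, replace each integral over $s$ in Appendix B by a sum over $n$ with weights $j(r+n\Delta)$. Shifts by $\Delta$ preserve this lattice, so Eq. (B4) still holds. The total yield and error are recovered by integrating over $r$.

Multiplying $u(n)$ and $v(n)$ by a common $n$-dependent phase, we may assume that $v(n)=u(n+1)$. In terms of $P$ and $Q$ this reads

$$
P(n)\sin\theta+Q(n)\cos\theta=P(n+1)\cos\theta-Q(n+1)\sin\theta. \tag{D1}
$$

Fix $\delta>0$ and define

$$
M=\sum_n\Big[\frac{j(r+n\Delta)}{\mathcal V(r)}+\frac{\delta}{\Delta(1+n^2)}\Big]\big(b^2|P(n)|^2+a^2|Q(n)|^2\big).
$$

For each $r$ and $n$, the last factor sums over outcomes to at most one, by the adjugate argument of Appendix B. The total of $M$ over outcomes and $r$ is thus at most $\kappa+4\delta$.

We claim that there is an $\varepsilon_0>0$, independent of the outcome and of $r$, such that

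$$
e\le\varepsilon_0y\quad\Longrightarrow\quad y^2\le(1+\delta)\,eM. \tag{D2}
$$

Suppose not. By homogeneity, there is then a sequence with $b=1$, $M=1$, $\epsilon:=e/y\to0$ and $y^2>(1+\delta)e$. In particular $y>\epsilon$.

The function $\mathcal V$ is continuous and positive on $[0,\Delta]$, so $m\le\mathcal VM$ is bounded. Equation (B4) gives $y(1-2\epsilon)^2\le4\mu m\epsilon$. Hence $y$ is of order $\epsilon$, and $m$ is bounded away from zero.

Next, $e=\epsilon y$ and $\|Q\|^2\le y$ imply

$$
a^2\|P_0\|^2=\big(\tfrac12+o(1)\big)y,\qquad \|P_1\|^2\le\frac{\epsilon y}{a^2},\qquad \|Q\|\to0 .
$$

It follows that $\|P_0\|$ is bounded above and away from zero, and that $a^2$ is of order $\epsilon$. Consequently $\|P_1\|=O(a)$ and $\|Q_1/a-P_0\|\to0$.

Pass to a subsequence on which $r$ and $\theta$ converge, and on which $P_0$ and $P_1/a$ converge at every $n$. The condition $M=1$ gives $|P_0(n)|^2\le\Delta(1+n^2)/\delta$. By dominated convergence, the norm of $P_0$ converges to the norm of its limit, which is therefore nonzero.

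Since $Q_0\to0$, Eq. (D1) makes this limit a geometric sequence with ratio $\tan\theta$. Polynomial growth in both directions forces $\theta=\pi/4$, so the limit is a constant $p_*\ne0$. Then $Q_1/a\to p_*$, and Eq. (D1) shows that the limit of $P_1/a$ increases by $2p_*$ at each step in $n$.

Fatou's lemma and the definition of $\mathcal V$ now give

$$
\liminf\frac{e}{a^4}\ge4|p_*|^2J\mathcal V,\qquad
\frac{y^2}{a^4}\to4|p_*|^4J^2,\qquad
\frac{|p_*|^2J}{\mathcal V}\le1,
$$

where the last inequality comes from $M=1$. Thus $\limsup y^2/e\le1$, a contradiction. This proves Eq. (D2).

For a protocol with $F\ge1-\varepsilon$, the terms with $e>\varepsilon_0y$ carry a total yield of at most $\varepsilon Y/\varepsilon_0$. Applying Eq. (D2) and the Cauchy–Schwarz inequality to the remaining terms gives

$$
Y\Big(1-\frac{\varepsilon}{\varepsilon_0}\Big)\le\sqrt{(1+\delta)(\kappa+4\delta)\,\varepsilon Y}.
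$$

Letting $\varepsilon\to0$ and then $\delta\to0$ proves the upper bound in Eq. (9).

Finally, differentiating $J$ twice and applying Poisson summation give, respectively,

$$
x\mathcal V(r)=1+\sigma^2(\ln J)''(r),\qquad
\Delta\,J(r)=1+2\sum_{l\ge1}e^{-2\pi^2l^2/x}\cos\frac{2\pi lr}{\Delta}.
$$

For $x\le1$ these imply $|x\mathcal V-1|\le(9\pi^2/x)\,e^{-2\pi^2/x}<3\times10^{-7}$. Since $\int_0^\Delta J\,dr=1$, we conclude that $\kappa\le(1+10^{-6})\Delta^2/\sigma^2$.
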